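# Grassmann identifiability up to the generic rank

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ballico, Bernardi, Catalisano and Chiantini gave a criterion for the $(k,s)$-identifiability of an $n$-dimensional variety $X\subset\mathbb P^r$ which requires $r>sn+s-1$. For a large class of varieties we remove this restriction and prove identifiability in the whole subgeneric range. We also determine the dimensions of all secant varieties, and prove generic uniqueness at every subgeneric rank, for tensors of any order $h\ge3$ and any format with $\max a_i\le\varepsilon(\min a_i)^{3/2}$. Here $\varepsilon>0$ is an absolute constant.

## 1. Introduction

We work over $\mathbb C$. Let $X\subset\mathbb P(V)=\mathbb P^r$ be irreducible and non-degenerate of dimension $n\ge1$. Put
$$N=r+1,\qquad m=k+1=\dim U,\qquad Y=\mathbb P(U)\times X\subset\mathbb P(U\otimes V),\qquad \alpha=\frac N{m+n},\qquad e=\lceil\alpha\rceil .$$
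The expected affine dimension of the secant variety $\sigma_s(Y)$ is $\min\{s(m+n),mN\}$, so the expected generic rank is $\lceil m\alpha\rceil$. We say that $Y$ is *$s$-identifiable* if a general point of $\sigma_s(Y)$ has a unique decomposition with $s$ summands. This is impossible for $s>m\alpha$.

We call $Y$ **optimal** if no secant variety of $Y$ is defective and $Y$ is $s$-identifiable for every $s<m\alpha$.

For $k\le s-1<r$, the $(k,s)$-identifiability and the $(k,s)$-defectivity of $X$ are equivalent to the $s$-identifiability and the $s$-defectivity of $Y$ [BBCC, Theorem 3.1 and Corollary 5.2]. The inequality $s<m\alpha$ is the same as
$$sn+(k+1)(s-1-k)<(k+1)(r-k).\tag{1}$$
So if $Y$ is optimal, (1) alone gives $(k,s)$-identifiability for $s\geq k+1$.

### Previous results

The criterion [BBCC, Theorem 3.3] assumes (1), that $X$ is not $s$-defective, and that $r>sn+s-1$. The best later results I know are the following.

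* **Splitting.** If $X$ is neither $\lfloor\alpha\rfloor$- nor $\lceil\alpha\rceil$-defective, then $Y$ is not $s$-defective outside the window $m\lfloor\alpha\rfloor<s<m\lceil\alpha\rceil$. See Abo–Brambilla–Galuppi–Oneto [ABGO, §4], and earlier [AOP] and [BCC].
* **Stationarity.** If $X$ is invariant in an irreducible representation, then $Y$ is not $s$-defective outside the window $|s-m\alpha|<m+n$ (Taveira Blomenhofer–Casarotti [BC]).
* **Identifiability.** A variety $Y\subset\mathbb P^M$ with non-degenerate Gauss map is $s$-identifiable if it is not $(s+1)$-defective and $(s+1)(\dim Y+1)\le M+1$ (Massarenti–Mella [MM, Theorem 1.5]).

These results leave a window of ranks undecided. Moreover, [MM] never reaches the last subgeneric rank when $m\alpha\notin\mathbb Z$.

For tensors, the dimensions are predicted by a conjecture of Abo–Ottaviani–Peterson [AOP] (see also Friedland [F]), and identifiability by the conjectures in [BCO] and [COV]. Exact dimensions are known for special families, such as $a\times a\times a$ [L], binary formats [CGG], and formats satisfying divisibility conditions [S], [AOP]. Identifiability has been checked by computer up to $15000$ entries [COV].

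### New results

Let $\beta(X)$ be the largest $b$ such that $b$ general points of $X$ lie on a divisor of $X$ contained in $b$ linearly independent hyperplanes. Call $X$ *admissible* if it is a Segre product of projective spaces and a variety not covered by lines. Either part may be absent. All Segre–Veronese varieties are admissible.

**Theorem A.** *Let $k\ge2$.*

1. *Suppose that $e+1$ general tangent spaces of $X$ are independent and that $e>\beta(X)+8n+4$. Then no secant variety of $Y$ is defective, and $Y$ is $s$-identifiable for $s\le m\alpha-1$.*
2. *Let $f$ be the affine dimension of a general second osculating space of $X$. Suppose that this space and $e$ general tangent spaces are independent, that $e>\beta(X)+f+7n+3$, and that $X$ is admissible. Then $Y$ is optimal.*

**Theorem B.** *There is an absolute constant $\varepsilon>0$ with the following property. Let $h\ge3$ and $2\le a_1\le\dots\le a_h$. Then $\mathbb P^{a_1-1}\times\dots\times\mathbb P^{a_h-1}$ is optimal if either*

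1. *$a_h\le\varepsilon a_1^{3/2}$, or*
2. *$a_h\ge3$ and $a_1\cdots a_{h-1}\ge h(a_1+\dots+a_h)^3$.*

*In particular, the generic rank is $\big\lceil\prod a_i/(\sum a_i-h+1)\big\rceil$, and a general tensor of any smaller rank has a unique decomposition.*

For example, the second case includes $(\mathbb P^{a-1})^h$ for all $a\ge3$ and $h\ge14$.

**Theorem C** (simultaneous Waring problem). *Let $X=v_d(\mathbb P^n)$ with $n,k\ge2$, so that $\alpha=\binom{n+d}{n}/(n+k+1)$. If $\alpha\ge50n$, then no secant variety of $Y$ is defective. If $\alpha\ge\max\{30n^2,\,5n^3/k\}$, then $Y$ is optimal.*

**Scope.** Theorems A and C do not treat $k=1$, or $k$ so large that $\alpha$ is small compared with $n$. The constant $\varepsilon$ is not computed. Nothing is claimed about uniqueness at $s=m\alpha$.

The term $\beta(X)$ cannot be dropped from Theorem A. Take the non-defective scroll $X=\mathbb P^k\times\mathbb P^1$ in bidegree $(1,2d)$. A square flattening of size $m(d+1)$ shows that $Y$ is $(m(d+1)-1)$-defective for every $d$ (cf. [AB]).

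**Method.** We start from the classical splitting of $U$ [S], [L], [AOP] and from contact loci [CC]. In the limit, a failure of optimality yields a linear relation among tangent vectors of $X$, all tangent to one linear section. The new step is to freeze that section and move the remaining points along it. The relation must survive this motion, and that forces a large linear system with a fixed divisor, or a numerical contradiction.

## 2. Preliminaries

It suffices to prove non-defectivity for $s\in\{\lfloor m\alpha\rfloor,\lceil m\alpha\rceil\}$, and from now on $s$ is one of these values.

The affine tangent space to $Y$ at $u\otimes x$ is $U\otimes x+u\otimes\hat T_xX$. It determines $[x]$ and $[u]$, so the Gauss map of $Y$ is non-degenerate. Once non-defectivity is known, [MM] therefore gives identifiability for all ranks at most $m\alpha-1$. Only the case $s=\lfloor m\alpha\rfloor<m\alpha$ remains.

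Let $x_1,\dots,x_s$ be general points of the cone $\hat X$, with tangent spaces $\hat T_j$. Set
$$E=\langle x_1,\dots,x_s\rangle,\qquad Q=V/E,\qquad q=N-s,\qquad T_j=\hat T_j/\mathbb Cx_j .$$
Then
$$m(e-1)\le s\le me,\qquad n(e-1)\le q\le ne.$$
We will always have $q\ge n$, so $T_j\subset Q$. We view linear maps on $Q$ as maps on $V$ that kill $E$. By Terracini's lemma, the cone over $\sigma_s(Y)$ has dimension $ms+\operatorname{rank}\Theta_u$ for general $u_j\in U$, where
$$\Theta_u:\bigoplus_jT_j\to U\otimes Q,\qquad(t_j)\mapsto\sum_j u_j\otimes t_j .$$

We use two more classical facts. General fibres of a Gauss map are open subsets of linear spaces [Z]. The span of general points of a non-degenerate variety meets it in no other point, provided their number is at most the codimension (the trisecant lemma).

**Convention.** Suppose that auxiliary data satisfying constructible conditions exist for a general configuration. By generic smoothness we can choose them holomorphically on a small Euclidean open set of general configurations, on which all ranks and index sets are constant. We do so without comment. We also shrink this set freely, even after freezing some variables.

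**Lemma 1.** *Let the points $x_j$, $j\in J$, vary, and keep the others fixed. Let $\Lambda$ be a fixed vector space of linear maps on $V$. Let $\ell\in\Lambda$ depend holomorphically on the points, with $\ell(x_j)=0$ for $j\in J$. Assume that*
$$\dim\{\lambda\in\Lambda:\lambda(x_j)=0\text{ for all } j\in J\}\le\kappa_1 .$$
*Let $\zeta$ be a further holomorphic datum, with values in a fixed variety of dimension at most $\kappa_2$.*

*Then through a general configuration there passes a manifold $\mathcal Z$ on which $\ell$ and $\zeta$ are constant, and whose tangent space has codimension at most $\kappa_1+\kappa_2$ in $\bigoplus_{j\in J}(\hat T_j\cap\ker\ell)$.*

*Proof.* Take a fibre of $(\ell,\zeta)$ where this map has constant rank. A variation $(w_j)$ of the points satisfies
$$\delta\ell(x_j)=-\ell(w_j).\tag{2}$$
So $\delta\ell=0$ forces $w_j\in\ker\ell$ for all $j$. Conversely, if all $w_j\in\ker\ell$, then $\delta\ell$ lies in a space of dimension at most $\kappa_1$. ∎

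We also use the following remark:

**(P)** A submanifold of codimension at most $\kappa$ in a product of manifolds projects submersively, near a given point, to the product of all but at most $\kappa$ of the factors.

Indeed, its tangent space has a complement spanned by at most $\kappa$ vectors, each tangent to a single factor.

The next lemma is the stationarity argument of Ådlandsvik [Å] and [BC], for several families at once.

**Lemma 2.** *Let $\mathcal V$ be an irreducible representation of a group. Let $\mathcal F_1,\dots,\mathcal F_g$ be irreducible invariant families of subspaces, of dimensions $d_1,\dots,d_g$. Take $j_i$ general members of each $\mathcal F_i$. If $\sum_i(j_i+d_1)d_i\le\dim\mathcal V$, then the chosen members of $\mathcal F_1$ are independent modulo the sum of the other chosen subspaces.*

*Proof.* Let $S_l$ be the sum of $j_i+l$ general members of each $\mathcal F_i$, and let $T\in\mathcal F_1$ be general. If the assertion fails, then $T\cap S_0\ne0$. Hence $0\neq T\cap S_l=T\cap S_{l+1}$ for some $l<d_1$.

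It follows that $T\cap S_l$ is unchanged when one summand of $S_l$ is replaced by a general one. So it is independent of all the summands. The vectors lying in a general $S_l$ thus form a nonzero invariant subspace. This gives $S_l=\mathcal V$, contrary to the inequality. ∎

## 3. A relation that survives specialization

We treat two orders in parallel.

* In *order one*, let $F_i=\hat T_i$ and $Z_i=T_i$.
* In *order two*, let $F_i$ be the second osculating space at $x_i$. Let $Z_i\subset Q$ be the closure of the set of classes of the vectors $x''(0)$, for arcs $x(z)$ in $\hat X$ with $x(0)=x_i$.

In both cases $Z_i$ is a closed cone, stable under translation by $T_i$ and contained in the image of $F_i$. Consider the following condition on nonzero vectors $u_1,\dots,u_s\in U$.

> **(R)** There is a nonzero linear map $\ell:Q\to U^*$, with $\langle\ell(T_j),u_j\rangle=0$ for all $j$, such that the following holds. For every $i$ there are $t_j\in T_j\cap\ker\ell$ ($j\ne i$), not all zero, with
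> $$\sum_{j\ne i}u_j\otimes t_j=u'\otimes t'+u_i\otimes z\qquad\text{for some }u'\in U,\ t'\in T_i,\ z\in Z_i .$$

For fixed points $x_j$, condition (R) is closed in $(u_j)$. To see this, note first that $\ell$ and the tuples $(t_j)$ range over projective spaces. Locally we may take $u'$ in a fixed complement of $u_i$. Then convergence of the right side implies convergence of each of its two terms.

**Proposition 3.** *Assume $m\ge2$, $s\ge3$ and $q\ge n$.*

1. *If $Y$ is $s$-defective, then (R) holds in order one.*
2. *Suppose that $X$ is admissible, that $\max\{m,n+1\}\le s<m\alpha$, and that*

   **(T)** *for arcs through $x_i$, the condition $x''(0)\in\hat T_i+E$ implies $x''(0)\in\hat T_i+\mathbb Cx_j$ for some $j$.*

   *If $Y$ is neither $s$-defective nor $s$-identifiable, then (R) holds in order two.*

*In both cases (R) holds for general $x_j$ and for all nonzero $u_j$.*

*Proof.* By closedness we may take the $u_j$ general. In both cases $\Theta_u$ is not surjective. Let $\ell\neq0$ annihilate its image.

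(1) Take $0\ne(t_j)\in\ker\Theta_u$. The rank of $\Theta_u$ is locally constant, so every derivative of $\Theta_u$ maps its kernel into its image. Varying $u_j$ gives $U\otimes t_j\subset\operatorname{im}\Theta_u$, hence $\ell(t_j)=0$. At least two of the $t_j$ are nonzero, so (R) holds.

(2) Put $y_j=u_j\otimes x_j$, $p=\sum y_j$ and $\mathbb T=\bigoplus T_{y_j}\hat Y$. Let $\Gamma_j$ be the germ at $y_j$ of $\{y:T_y\hat Y\subset\mathbb T\}$.

Addition is a local isomorphism from $\hat Y^s$ to the cone over $\sigma_s(Y)$. It maps $\prod\Gamma_j$ onto the germ of the Gauss fibre through $p$, which is the germ of a vector space $\Pi$. Hence each $\Gamma_j$ is smooth and
$$\Pi=\bigoplus_j\Pi_j,\qquad\Pi_j=T_{y_j}\Gamma_j .$$
Since $y_j\in\Pi_j$, we also have $\Gamma_j\subset\Pi$. If $u\otimes x\in\Gamma_j$, then $U\otimes x\subset\mathbb T$, so $\ell(x)=0$. Therefore every vector $v\otimes x_j+u_j\otimes t\in\Pi_j$ satisfies $\ell(t)=0$.

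Take an arc $y(z)=u(z)\otimes x(z)$ in $\Gamma_i$ with $u(0)=u_i$ and $x(0)=x_i$. Decompose $y''(0)\in\bigoplus\Pi_j$ and reduce modulo $U\otimes E$. We get
$$2u'\otimes x'+u_i\otimes x''=\sum_ju_j\otimes t_j,\qquad t_j\in T_j\cap\ker\ell .$$
If some arc gives $t_j\ne0$ for some $j\ne i$, then by symmetry this happens for every $i$, and (R) holds.

Suppose not. Then for every arc we have $x''\in\hat T_i+E$, and either $u'\in\mathbb Cu_i$ or $x'\in\mathbb Cx_i$. The class of $x''$ modulo $\hat T_i$ is a quadratic function of $y'(0)\in\Pi_i$. By (T) and the irreducibility of $\Pi_i$, a single $j$ satisfies $x''\in\hat T_i+\mathbb Cx_j$ for all arcs. By symmetry every $j\ne i$ does, so $x''\in\hat T_i$. Thus
$$y''(0)\in T_{y_i}\hat Y\cap\Pi=\Pi_i .$$
The same holds at nearby points of $\Gamma_i$. So $\Gamma_i$ is linear, that is, $\Pi_i\subset\hat Y$.

By admissibility, $\Pi_i$ lies along a single projective-space factor of $Y$. By symmetry we may take the same factor for all $i$. Write $Y=\mathbb P(\tilde U)\times\tilde X$ accordingly, with invariants $\tilde m,\tilde n,\tilde N$, and write $y_i=\tilde u_i\otimes\tilde x_i$. Then $\Pi\subset\tilde U\otimes\langle\tilde x_1,\dots,\tilde x_s\rangle$.

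Every decomposition of the general point $p$ is itself general, so its summands lie in $\Pi$. From $s(\tilde m+\tilde n)<\tilde m\tilde N$ and $s\ge\tilde m$ we get $\tilde N-s>\tilde n$. By the trisecant lemma, every decomposition of $p$ uses the points $[\tilde x_i]$. These are independent, so the decomposition is unique. This is a contradiction. ∎

Condition (T) holds whenever $f\le q+1$, since then $F_i\cap E=\mathbb Cx_i$.

## 4. Proof of Theorem A

In either order, write $f=\dim F_1$.

**Proposition 4.** *Let $m\ge3$ and $\lambda=e-f-7n-3>0$. Suppose that $F_1$ and $e$ further general tangent spaces are independent. Suppose also that (R) holds for general $x_j$ and all nonzero $u_j$. Then there is a subspace $\Phi\subset Q^*$ with $\dim\Phi\ge\lambda$ that vanishes on a divisor of $X$ containing at least $\lambda$ of the points $x_j$.*

The conclusion gives $\beta(X)\ge\lambda$. The hypotheses of Theorem A imply $q\ge f$ and $s\ge\max\{m,n+1\}$. Theorem A therefore follows from Propositions 3 and 4, used in order one (where $f=n+1$) and in order two.

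*Proof.* General points of $X$ are either independent or spanning modulo any fixed subspace. So any collection of at most $e+1$ of the spaces $T_j$ is either independent or spans $Q$. In particular, any $e$ of them span $Q$.

**Step 1: splitting.** Partition $\{2,\dots,s\}$ into sets $G_1,\dots,G_m$ with sizes between $e-2$ and $e$. Fix a basis $\mathbf e_1,\dots,\mathbf e_m$ of $U$. Put $u_1=\sum_a\mathbf e_a$, and put $u_j=\mathbf e_a$ for $j\in G_a$.

Apply (R) with $i=1$. The components $\ell_a$ of $\ell$ kill $T_j$ for $j\in G_a$, and $\sum_a\ell_a$ kills $T_1$. Moreover
$$\sum_{j\in G_a}t_j\equiv z\pmod{T_1}\qquad\text{for every }a .$$

We claim that there are $a\ne b$ with $(t_j)_{j\in G_a}\ne0$ and $\ell_b\ne0$. Otherwise $(t_j)$ and $\ell$ are both supported on a single index $a$. Any other index then shows that $z\in T_1$. So the spaces $T_j$, $j\in G_a\cup\{1\}$, are dependent, and hence span $Q$. But $\ell_a\neq0$ kills all of them. This proves the claim.

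Put $A=G_a$, $B=G_b$ and $\psi=\ell_b$. Lifting to $V$ gives a relation
$$\xi+\sum_{j\in A}t_j+\sum_{j\notin A\cup\{1\}}c_jx_j=0,\qquad\xi\in F_1,\quad t_j\in\hat T_j\cap\ker\psi,\tag{3}$$
in which not all $t_j$ vanish.

**Step 2: many points occur in (3).** Let $\sigma$ be the number of nonzero $c_j$. The independence hypothesis forces $f+(n+1)|A|+\sigma>N$. Since $n|A|-q\le n$, at most $f+n-2$ of the $c_j$ vanish.

The form $\psi$ kills at most $e-1$ of the $T_j$, hence at most one with $j\notin B$. So the set
$$J=\{j\notin A\cup B\cup\{1\}:\ c_j\ne0,\ \psi(T_j)\ne0\}$$
satisfies $|J|\ge s-2e-f-n\ge e-f-n-3$.

**Step 3: moving the points.** Apply Lemma 1 to $\psi$, taking for $\Lambda$ the forms that kill $x_j$ for $j\notin J$ and $\hat T_j$ for $j\in B$. We may take $\kappa_1=2n$, because $q-n|B|\le2n$.

We obtain a manifold $\mathcal Z\subset\prod_{j\in J}H_j$ of codimension at most $2n$, on which $\psi$ is constant. Here $H_j$ is the smooth germ of $\hat X\cap\{\psi=0\}$ at $x_j$. The space
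$$W=F_1+\sum_{j\in A}(\hat T_j\cap\ker\psi)+\langle x_j:j\notin J\rangle$$
is constant on $\mathcal Z$, and $\sum_{j\in J}c_jx_j\in W$. Differentiating gives
$$\sum_{j\in J}c_jw_j\in W+E\qquad\text{for all }(w_j)\in T\mathcal Z.\tag{4}$$

The image of $W$ in $Q$ has dimension at most $f+(n-1)e$. So $\Phi_0=(W+E)^\perp$ has dimension at least $e-n-f$.

For $\varphi\in\Phi_0$, the functional $(w_j)\mapsto\sum c_j\varphi(w_j)$ on $\bigoplus T_{x_j}H_j$ kills $T\mathcal Z$, by (4). It is therefore zero for all $\varphi$ in a subspace $\Phi\subset\Phi_0$ of codimension at most $2n$. Then $\dim\Phi\ge\lambda$. Since $c_j\ne0$, the space $\Phi$ kills $T_{x_j}H_j$ for every $j\in J$.

**Step 4: the divisor.** By (P), there is $J'\subset J$ with $|J\setminus J'|\le2n$ such that $\mathcal Z\to\prod_{j\in J'}H_j$ is a submersion. Moving along $\mathcal Z$, we may assume that $(x_j)_{j\in J'}$ is general in this product.

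The space $\Phi$ has codimension at most $4n$ in $(W+\langle x_j:j\in J'\rangle)^\perp$. On the latter space impose the conditions $\varphi(T_{x_j}H_j)=0$ for $j\in J'$, one index at a time. All the resulting spaces contain $\Phi$. Hence all but at most $4n$ of the steps change nothing.

Consider such a step $j$. Let $\Psi$ be the space defined by all the conditions in force before this step, except vanishing at $x_j$. Then $\Psi$ is independent of $x_j$. Every member of $\Psi$ that vanishes at the general point $x_j\in H_j$ has zero differential along $H_j$ there.

This forces $\dim\Psi|_{H_j}\le1$, since a nonconstant ratio of two members has nonzero differential at a general point. So the members of $\Psi$ that vanish at $x_j$ vanish on $H_j$. Therefore $\Phi$ vanishes on $H_j$ for at least $|J|-6n\ge\lambda$ indices $j$. ∎

## 5. Theorem C, and Theorem B for many factors

Let $X$ be a Segre–Veronese variety. We have $N>(n+1)(e-1)+k(e-1)$ and $f\le\binom{n+2}2$. Apply Lemma 2 to the families of tangent spaces and of second osculating spaces. It gives the independence required in order two as soon as
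$$k(e-1)\ge\tfrac12(n+1)(n+2)(n+4).\tag{5}$$

**Proof of Theorem B(2).** Take $m=a_h$, let $X$ be the product of the other factors, and put $S=\sum a_i\ge7$. Then $n+4\le S$, $\alpha\ge N/S\ge hS^2$ and $k\ge2S/(3h)$. So (5) holds, and $f+7n+3<\alpha/2$.

Let $D$ be a divisor as in the definition of $\beta$. It has degree $0$ or $1$ in each factor. Hence $h^0(\mathcal O(D))\cdot h^0(\mathcal O(1)(-D))=N$, and both factors are at least $\beta(X)$. Thus $\beta(X)\le\sqrt N\le\alpha/2$, and Theorem A applies. ∎

For $h\ge6$ and small $\varepsilon$, hypothesis (1) of Theorem B implies hypothesis (2), because $hS^3\le h^4\varepsilon^3a_1^{9/2}\le a_1^{h-1}$ and $a_1\ge\varepsilon^{-2}$.

**Proof of Theorem C.** Put $\delta=10n$ in order one and $\delta=6n^2$ in order two. The respective hypotheses give $e\ge5\delta$, and in both cases $\delta\ge f+7n+3$ and $\delta\ge10n$.

We first check independence. In order one we have $d\ge3$, $N\ge500$ and $(e+1)(n+1)\le N$. So the Alexander–Hirschowitz theorem [AH] applies, since its exceptions with $d\ge3$ all have $N\le70$. In order two, (5) holds because its right side is at most $4.5n^3$.

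Suppose the theorem fails. Propositions 3 and 4 give a space $\Phi$ as above, and we may take $\lambda=e-\delta\ge4\delta$. Let the greatest common divisor of $\Phi$ have degree $d'$ and vanish at exactly $\sigma\ge\lambda$ of the points. Put $d''=d-d'$ and $N_j=\binom{n+j}n$. Since the points are general,
$$N_{d'}>\sigma,\qquad N_{d''}\ge s-\sigma+\lambda .$$

Let $j=\min\{d',d''\}$. Then $N_j\ge\lambda\ge40n$. By convexity of the sequence $(N_i)$,
$$N_{2j}-2N_j\le N-N_{d'}-N_{d''}\le q-\lambda\le(n-1)\lambda+n\delta .$$
Hence $N_{2j}/N_j\le1+5n/4$.

On the other hand, $N_{2j}/N_j=\prod_{i=1}^n\frac{2j+i}{j+i}$ increases with both $j$ and $n$. The inequality $N_j\ge40n$ gives the following lower bounds.

| $n$ | $2$ | $3$ | $4$ | $5$ | $6,7,8$ | $\ge9$ |
|---|---|---|---|---|---|---|
| $j\ge$ | $12$ | $7$ | $4$ | $4$ | $4$ | $2$ |
| $N_{2j}/N_j\ge$ | $\frac{325}{91}$ | $\frac{680}{120}$ | $\frac{495}{70}$ | $\frac{1287}{126}$ | $\frac{3003}{210}$ | $\frac{(n+3)(n+4)}{12}$ |

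Every entry in the last row exceeds $1+5n/4$, a contradiction. ∎

## 6. Theorem B for three, four and five factors

For $h=3$ the variety $X$ is highly defective. We therefore split $U$ into large blocks instead of lines.

Suppose that no $\varepsilon$ works for some $h\in\{3,4,5\}$. Then there is a sequence of non-optimal formats with $a_h=o(a_1^{3/2})$. All asymptotic notation refers to this sequence, and we work far enough along it.

Put $m=a_h$, $b=a_{h-1}$, $c=a_1$ and $\omega=N/c$, where $X$ is the product of the first $h-1$ factors. Then
$$c\to\infty,\qquad n\asymp b,\qquad\alpha\asymp N/m,\qquad s\ge N/5-1,\qquad q=n\alpha+O(1)\le4s+O(1).$$
Choose integers $\nu$ with $m/c=o(\nu)$ and $\nu^2=o(c)$. Since $N\ge bc$, we obtain
$$\nu^2=o(n),\quad n=O(\omega),\quad\omega=o(\nu\alpha),\quad\omega=o(q),\quad\nu=o(\alpha),\quad\nu\alpha+\nu^2\omega=o(s).\tag{6}$$

**Second-order data.** For $h\ge4$ we also have $n=o(\alpha)$ and $f=O(\omega)$. In particular (T) holds.

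For $h=3$, write $x_j=\mathbf b_j\otimes\mathbf c_j$. Then $V/\hat T_i$ is the space of $(b-1)\times(c-1)$ matrices, and every $x''(0)$ has rank at most one in it. Since $q\ge2n$, the trisecant lemma gives (T).

We claim that for $h=3$ every element of $Z_i$ is represented by a matrix of rank at most $4$. Let $z_l\in V/\hat T_i$ have rank at most one and converge modulo the image $\bar E$ of $E$.

* If $(z_l)$ is bounded, the limit is represented by a matrix of rank at most one.
* Otherwise, by the trisecant lemma, a subsequence has the form $z_l=\gamma_l(\bar x_j+w_l)$, with $w_l\to0$ in a fixed complement of $\bar x_j$. The tangent space at $\bar x_j$ meets $\bar E$ only in $\mathbb C\bar x_j$. So $\gamma_lw_l$ is bounded, and a subsequence converges to a tangent vector, which has rank at most two.

Elements of $\hat T_i$ have rank at most two, so the claim follows.

By Proposition 3, (R) now holds in order two for all nonzero $u_j$, for one of the two values of $s$. (Order one implies order two.) We derive a contradiction.

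### 6.1. Two estimates

**Lemma 5.** *Let $\Delta=28\nu\omega$, and let $M\subset Q^*$ be any subspace of dimension at most $4\nu$. Then $M\to T_j^*$ is injective for all but at most $\Delta$ indices $j$.*

*Proof.* For $\psi\in V^*$ let $\Sigma(\psi)=\{x\in X:\psi(\hat T_xX)=0\}$. Let $\mathcal F$ be a component of the closed cone of forms with $\operatorname{codim}\Sigma(\psi)\le\rho$. Differentiating $\psi(x)=0$ shows that, for general $\psi\in\mathcal F$, the space $T_\psi\mathcal F$ vanishes on a subvariety of $X$ of codimension at most $\rho$.

A Borel-fixed flat limit of this subvariety contains a product of linear subspaces whose codimensions $\rho_i$ satisfy $\sum\rho_i\le\rho$. So the span of the subvariety has dimension at least $\prod_{i<h}(a_i-\rho_i)\ge N(1-\rho/c)$. Hence $\dim\mathcal F\le\rho N/c$.

If $\mathcal F$ contains a nonzero form through $s$ general points, then $s<\dim\mathcal F$. Thus every nonzero $\psi\in Q^*$ has $\operatorname{codim}\Sigma(\psi)\ge c/6$.

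Now consider all subspaces $M\subset V^*$ of dimension at most $4\nu$ whose nonzero members satisfy this bound. They depend on at most $4\nu N$ parameters. For each of them, $\bigcup_{0\ne\psi\in M}\Sigma(\psi)$ has codimension at least $c/6-4\nu\ge c/7$. Such a locus therefore contains at most $28\nu N/c$ general points. ∎

A **block** consists of a space $U_A$ of dimension $\mu\in[\nu,2\nu]$, an index set $A$ with $\big||A|-\mu\alpha\big|\le3$, and general vectors $u_j\in U_A$ for $j\in A$. Thus $n|A|=\mu q+O(n)$. Put
$$L_A=\{\ell:Q\to U_A^*\ :\ \langle\ell(T_j),u_j\rangle=0\text{ for all }j\in A\}.$$
For a set $J$ of indices, let $V_J=V/\langle x_j:j\notin J\rangle$. It has dimension $q+|J|$.

**Lemma 6.** *Let $J\cap A=\emptyset$ and $|J|\ge s/2$. For any quotient $U'$ of $U_A$, of dimension $\mu'$, consider*
$$\Theta':\bigoplus_{j\in A}T_j\to U'\otimes V_J,\qquad(t_j)\mapsto\sum\bar u_j\otimes t_j .$$
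*If $\mu'=\mu$, this map is injective. If $0<\mu'<\mu$, its rank is at least $\mu'q+q/20$.*

*Proof.* Let $\mu_1=\lceil0.9\mu\rceil$. In $\mathbb C^{\mu_1}\otimes V$, take $|A|$ general tangent spaces to $\mathbb P^{\mu_1-1}\times X$ and the spaces $\mathbb C^{\mu_1}\otimes x_j$ for $j\notin A\cup J$. The ambient dimension exceeds the sum of their dimensions by
$$\mu_1(q+|J|)-n|A|\ge\mu q/100 .$$
Since $n^2=o(\mu q)$, Lemma 2 applies. So $\Theta'$ is injective for general $\bar u_j$ whenever $\mu'\ge\mu_1$. This proves the first assertion.

Fix a subspace of $\mathbb C^{\mu_1}\otimes V_J$, and project it using a subset of a general system of coordinates on $\mathbb C^{\mu_1}$. The dimension of the image is submodular in the subset and depends only on its size. It is therefore concave in that size. Consequently, if $A'\subset A$ and the $\bar u_j$, $j\in A'$, are general, then
$$\operatorname{rank}\Theta'\ge\min\{1,\mu'/\mu_1\}\,n|A'|.\tag{7}$$

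Suppose that a quotient violating the lemma exists for general $u$, and put $\mu''=\mu-\mu'$. This quotient is constant on a submanifold of codimension at most $\mu'\mu''$ in the space of the $u_j$. By (P), inequality (7) holds at some point of this submanifold, with
$$n|A'|\ge n(|A|-\mu'\mu'')=\mu q-o(\mu''q).$$
For $\mu'\ge\mu_1$ the rank is then at least $\mu'q+(1-o(1))\mu''q$. For $\mu'<\mu_1$ it is at least $1.05\,\mu'q$. Both cases contradict the choice of the quotient. ∎

### 6.2. Moving the points

**Lemma 7.** *Suppose that, for a general configuration, we are given the following data:*

* *a block $(U_A,A)$ of dimension $\mu$ and an index $i\notin A$;*
* *a block $(U_B,B)$, which may overlap the first, and $\ell\in L_B$ (we also allow $B=\emptyset$, $L_B=0$, $\ell=0$);*
* *a relation*
$$\sum_{j\in A}u_j\otimes t_j+\sum_{j=1}^sv_j\otimes x_j=\xi,\qquad t_j\in\hat T_j\cap\ker\ell,\quad v_j\in U_A,\tag{8}$$
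*where $\xi$ lies in a variety $\mathcal X$ that does not depend on the points $x_j$, $j\ne i$.*

*Assume that $\kappa=\dim L_B+\dim\mathcal X$ is $O(\omega)$. Then one of the following holds:*

*(a) $v_j=0$ for at least $s/2$ indices $j\notin A\cup\{i\}$;*

*(b) $\sum_{j\in A}\dim(T_j\cap\ker\ell)\ge\mu q-\kappa-9\nu^2$.*

*Proof.* Choose $U''\subset U_A$, of minimal dimension $\mu''$, that contains $v_j$ for all but at most $(\mu-\mu'')\Delta$ of the indices $j\notin A\cup B\cup\{i\}$. Let $J$ be the set of these indices with $v_j\in U''$. By (6), $|J|\ge s/2$. If $U''=0$, then (a) holds, so assume $U''\ne0$. By minimality, the $v_j$ with $j\in J$ still span $U''$ after any $\Delta$ of them are removed.

Apply Lemma 1 with $\zeta=(\xi,U'')$. For $\Lambda$ take the space defined by the conditions for $L_B$, omitting vanishing at the $x_j$ with $j\in J$. (If $B=\emptyset$, take $\Lambda=0$.) Then $T\mathcal Z$ has codimension at most $\kappa+4\nu^2$ in $\bigoplus_{j\in J}(\hat T_j\cap\ker\ell)$.

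Let $W\subset U_A\otimes V_J$ be the image of $\mathbb C\xi+\sum_{j\in A}u_j\otimes(\hat T_j\cap\ker\ell)$, and let $W''=W\cap(U''\otimes V_J)$. Both spaces are constant on $\mathcal Z$, and $\sum_{j\in J}v_j\otimes x_j\in W''$. Differentiating gives
$$\sum_{j\in J}v_j\otimes w_j\in W''+U''\otimes\langle x_j:j\in J\rangle\qquad\text{for all }(w_j)\in T\mathcal Z .$$

The maps $\varphi:U''\to Q^*$ that annihilate $W''$ form a space of dimension at least $\mu''q-\dim W''$. As in Step 3 of Proposition 4, it has a subspace $\Phi$ of codimension at most $\kappa+4\nu^2$ with the following property: $\varphi(v_j)$ kills $\hat T_j\cap\ker\ell$ for all $\varphi\in\Phi$ and $j\in J$.

Let $M_\ell\subset Q^*$ be the span of the components of $\ell$. Then $\varphi(v_j)$ agrees on $T_j$ with a member of $M_\ell$. Lemma 5, applied to $\varphi(U'')+M_\ell$, shows that $\varphi(v_j)\in M_\ell$ with at most $\Delta$ exceptions. Hence $\varphi(U'')\subset M_\ell$. It follows that $\dim\Phi\le4\nu^2$, so
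$$\dim W''\ge\mu''q-\kappa-8\nu^2 .$$

If $U''=U_A$, this gives (b). Otherwise take $U'=U_A/U''$. The kernel of $\Theta'$ has dimension at least $\dim W''-1$, so $\operatorname{rank}\Theta'\le\mu'q+O(\omega)$. This contradicts Lemma 6. ∎

**Corollary 8.** *Every block satisfies $\dim L_B=O(n)$.*

*Proof.* Take a block with $|A|=\lfloor\mu q/n\rfloor-1$. Suppose that $\bigoplus_{j\in A}T_j\to U_A\otimes Q$ has a nonzero kernel. Apply Lemma 7 with $B=\emptyset$ and $\xi=0$. Alternative (a) contradicts Lemma 6. Alternative (b) contradicts $n|A|\le\mu q-n$.

So this map is injective. For any block of dimension $\mu$, the corresponding map therefore has rank $\mu q-O(n)$. ∎

### 6.3. A lemma for three factors

**Lemma 9.** *Let $h=3$ and $0\ne\ell\in L_B$. Then there is an index $i$ such that $\ell(\mathbf b_i\otimes\mathbf c_j)$ and $\ell(\mathbf b_j\otimes\mathbf c_i)$ are linearly independent for every $j\ne i$.*

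*Proof.* Suppose that every $i$ has a partner $j(i)\ne i$ for which the two vectors are dependent. Since $n/\nu=o(c)$, we can choose an integer $\iota=o(c)$ with $n=o(\iota\nu)$. The graph with edges $\{i,j(i)\}$ is $3$-colourable. So there is a set $I$ of $\iota$ indices that is disjoint from $B$ and from $j(I)$.

Put $\mu=\dim U_B$, $R=\ell(V)$ and $\mu'=\dim R$. Let $J$ consist of the indices $j\notin B\cup I\cup j(I)$ with $\ell(T_j)=R$. By Lemma 5, $|J|\ge s/2$. Let
$$\Lambda=\{\lambda:V_J\to U_B^*\ :\ \langle\lambda(T_j),u_j\rangle=0\text{ for all }j\in B\}.$$
By Corollary 8, $\dim\Lambda\le\mu|J|+O(n)$.

Vary the points $x_j$, $j\in J$. By (2), the values $(\delta\ell(x_j))_{j\in J}$ fill $R^J$. Keeping $R$ fixed to first order costs at most $\mu^2$ conditions. So the $R$-valued members of $\Lambda$ form a space of dimension at least $\mu'|J|-\mu^2$. If $\mu'<\mu$, Lemma 6 bounds this dimension by $\mu'|J|-q/20$, which is impossible.

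Thus $\mu'=\mu$. As the points vary, $\ell$ therefore sweeps out a set whose Zariski closure has codimension $O(n)$ in $\Lambda$.

Put $K_j=u_j^\perp$ for $j\in B$, and $K_j=U_B^*$ otherwise. We claim that the evaluation map
$$\Lambda\to\bigoplus_{i\in I}K_{j(i)}^{\oplus2},\qquad\lambda\mapsto\big(\lambda(\mathbf b_i\otimes\mathbf c_{j(i)}),\ \lambda(\mathbf b_{j(i)}\otimes\mathbf c_i)\big)_{i\in I}$$
is surjective. Granting this, the dependence conditions confine $\ell$ to a subvariety of codimension at least $\iota(\mu-2)$. This is not $O(n)$, and the lemma follows.

To prove the claim, consider a relation
$$\sum_{i\in I}\big(p_i\otimes\mathbf b_i\otimes\mathbf c_{j(i)}+p_i'\otimes\mathbf b_{j(i)}\otimes\mathbf c_i\big)=\sum_{j\in B}\tau_j+\sum_{j\notin B\cup J}v_j\otimes x_j,$$
where $\tau_j\in U_B\otimes x_j+u_j\otimes\hat T_j$. We must show that $p_i$ and $p_i'$ annihilate $K_{j(i)}$.

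Let $\mathbf B_I=\langle\mathbf b_i:i\in I\rangle$ and $\mathbf C_I=\langle\mathbf c_i:i\in I\rangle$. Reduce the relation modulo both spaces. The left side vanishes. In the smaller format, the ambient dimension still exceeds the sum of the dimensions involved by at least $\mu|J|-o(\mu s)$. So Lemma 2 applies. It follows that $v_j=0$ for $j\notin I$, and that
$$\tau_j\in u_j\otimes(\mathbf B_I\otimes\mathbf c_j+\mathbf b_j\otimes\mathbf C_I).$$

Now reduce the original relation modulo $\mathbf C_I$ only, and compare coefficients of $\mathbf b_i$. This gives
$$p_i\otimes\bar{\mathbf c}_{j(i)}\in\langle u_j\otimes\bar{\mathbf c}_j:j\in B\rangle .$$
Since $\alpha\le c/2$, we have $|B|\le\mu(c-\iota-1)$. So the general tensors $u_j\otimes\bar{\mathbf c}_j$ with $j\ne j(i)$ are independent modulo $U_B\otimes\bar{\mathbf c}_{j(i)}$. Hence $p_i\in\mathbb Cu_{j(i)}$ if $j(i)\in B$, and $p_i=0$ otherwise. The same argument applies to $p_i'$. ∎

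### 6.4. End of the proof

Write $U$ as a direct sum of spaces with dimensions in $[\nu,2\nu]$. Distribute the $s$ indices among the summands in proportion to their dimensions, and take each $u_j$ general in its summand. The summands are then blocks.

Apply (R). Choose a block $(U_B,B)$ on which $\ell$ has a nonzero component, and call this component $\ell$ from now on. If $h=3$, choose $i$ by Lemma 9. Otherwise choose $i$ arbitrarily.

In the relation for $i$, choose a block containing an index $j$ with $t_j\ne0$. Remove $i$ from it if necessary, and call the result $(U_A,A)$. Projecting to $U_A$ and lifting to $U_A\otimes V$ gives a relation (8), with some $t_j\notin\mathbb Cx_j$ and
$$\xi=u'\otimes x'+u^*\otimes z,\qquad x'\in\hat T_i .$$
Here $u^*=u_i$ if $i$ was in the block. Otherwise $z=0$, and $u^*$ is any fixed nonzero vector of $U_A$.

For $h\ge4$ we have $z\in F_i$, and for $h=3$ we may take $z$ of rank at most $4$. So $\xi$ lies in a variety of dimension $O(\omega)$ that does not depend on the $x_j$ with $j\neq i$. By Corollary 8, Lemma 7 applies.

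*Alternative (b) is impossible.* Any $N/b$ general tangent spaces of $X$ span $V$, because the fibres along the factor of dimension $b$ already do. So $\ell(T_j)=0$ for at most $N/b\le\omega$ indices. Therefore
$$\sum_{j\in A}\dim(T_j\cap\ker\ell)\le(n-1)|A|+\omega=\mu q-\mu\alpha+O(\omega).$$
Since $\omega=o(\mu\alpha)$, this contradicts (b).

*Alternative (a) is impossible.* Let $J$ be the set of indices that it provides. Relation (8) involves only $\xi$, the tangent spaces at $u_j\otimes x_j$ for $j\in A$, and the spaces $U_A\otimes x_j$ for $j\notin A\cup J$. The ambient dimension exceeds the sum of the dimensions of these spaces by
$$\mu(q+|J|)-n|A|\ge\mu q/9 .$$

Suppose $h\ge4$. Then $\xi$ lies in $U_A\otimes\hat T_i+u^*\otimes F_i$. This space belongs to a homogeneous family and has dimension $O(\nu n+\omega)=o(\nu\alpha)$. So Lemma 2 applies with three families. It gives $t_j\in\mathbb Cx_j$ for all $j\in A$, a contradiction.

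Suppose $h=3$. Project (8) to $(U_A/\mathbb Cu^*)\otimes(V/\hat T_i)$, which kills $\xi$. In this smaller format the excess of dimension is still at least $\mu q/10$. By Lemma 2, $t_j\in\mathbb Cx_j+\hat T_i$ for all $j\in A$. That is,
$$t_j\in\langle x_j,\ \mathbf b_i\otimes\mathbf c_j,\ \mathbf b_j\otimes\mathbf c_i\rangle .$$
Since $\ell(t_j)=0$, the choice of $i$ forces $t_j\in\mathbb Cx_j$ for all $j\in A$. This is again a contradiction, and Theorem B is proved. ∎
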